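# The winding number of nonintersecting Brownian motions on the unit circle, uniformly in the return time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the total winding number of $n$ nonintersecting Brownian particles on the unit circle which leave a common point and come back to it at time $T$. Liechty and Wang found its limit law for fixed $T$ and in a window around $T=\pi^2$. We give asymptotics that are uniform over all $T>0$. For every $n$, every $T>\pi^2$ and every $\omega$, the probability of winding number $\omega$ equals the discrete normal probability up to a factor $\exp O\big(e^{-cT}(1+\omega^4)n^{-2}(T-\pi^2)^{-3}\big)$. This is optimal apart from the constants. The proofs use exact equations for the zeros of the generating function and a maximum principle.

## 1. Introduction

Noncolliding Brownian particles on a circle go back to Dyson [D]. When all particles start and end at one point, the partition function is that of Yang–Mills theory on the sphere [FMS], and the model inherits the Douglas–Kazakov transition [DK]. Liechty and Wang [LW] showed that the total winding number detects this transition: it is asymptotically zero below the critical return time and discrete normal above it. Their theorem treats three regimes which do not overlap. In this paper we close the gaps between them, allow $T$ to tend to $0$ or $\infty$ at any rate, and find the true size of the supercritical error.

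### 1.1. Statement of main results

In the model $\mathrm{NIBM}_{0\to T}$ of [LW], $n$ Brownian particles on the unit circle with diffusion parameter $n^{-1/2}$ start together, return to the starting point at time $T$, and are conditioned not to meet in between. Let $W$ be their total winding number. Its law is symmetric. We put $t=T-\pi^2$. The letters $C,c$ denote positive constants, and all constants are absolute unless we say otherwise.

Define
$$\psi(y)=\frac{\pi^2}{\cosh^2\pi y},\qquad \mathcal T(h)=\sum_{j\in\mathbb Z}\psi(jh),\quad h>0.$$
The function $\mathcal T$ decreases from $\infty$ to $\pi^2$. For $T>\pi^2$ let $h=h(T)$ solve $\mathcal T(h)=T$, and set
$$q=e^{-\pi h},\qquad \gamma_T(\omega)=\frac{q^{\omega^2}}{\sum_{j\in\mathbb Z}q^{j^2}}.$$
Classically $\mathcal T(h)=-\pi^2\vartheta_2''(0;q)/\vartheta_2(0;q)=4\mathbf K\mathbf E$, so $q$ is the nome used in [LW]. For $T\le\pi^2$ let $\gamma_T$ be the point mass at $0$. Finally, let
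$$D=-\sum_{j\in\mathbb Z}\psi''(jh),\qquad A(T)=\frac{\pi T^2D}{12\,|\mathcal T'(h)|^3}.$$

**Theorem 1.1.** *For all $n\ge1$, $T>\pi^2$ and $\omega\in\mathbb Z$,*
$$\left|\log\frac{\mathbb P(W=\omega)}{\gamma_T(\omega)}\right|\le Ce^{-cT}\,\frac{1+\omega^4}{n^2(T-\pi^2)^3}.\tag{1.1}$$
*For fixed $T>\pi^2$, uniformly in $n$ and $\omega$,*
$$\log\frac{\mathbb P(W=\omega)}{\gamma_T(\omega)}=A(T)\frac{\omega^4}{n^2}+O_T\!\left(\frac{1+|\omega|^3}{n^2}+\frac{|\omega|^5}{n^3}\right).\tag{1.2}$$

By (3.1) below, $A(T)>0$, with $A(T)\sim\pi^6/(48t^3)$ as $t\downarrow0$ and $A(T)\sim\frac43\pi^4e^{-T/2}$ as $T\to\infty$. So only the values of $C$ and $c$ in (1.1) can be improved. Also, for fixed $T$ and $\omega=o(n)$, we have $\mathbb P(W=\omega)\sim\gamma_T(\omega)$ if and only if $\omega=o(\sqrt n)$.

For the remaining values of $T$ we need two more objects. The first is
$$\rho_n=(-1)^{n-1}e^{-2\pi^2n/T}L^{(1)}_{n-1}(4\pi^2n/T),$$
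where $L^{(1)}_{n-1}$ is the Laguerre polynomial. The second is the Hastings–McLeod function $u$. By [HM], it is the only solution of $u''=\sigma u+2u^3$ with $u\to0$ as $\sigma\to+\infty$ and $u\sim\sqrt{-\sigma/2}$ as $\sigma\to-\infty$. Put $\mathsf Q_0=u^2$, $\mathsf p_{1/2}=-u'/u$, and for $j\ge1$
$$\mathsf Q_j=\mathsf p_{j-1/2}^2-\sigma-\mathsf Q_{j-1},\qquad \mathsf p_{j+1/2}=j/\mathsf Q_j-\mathsf p_{j-1/2}.\tag{1.3}$$

**Theorem 1.2.** (a) *Let $0<T\le\pi^2$ and $d=n(\pi^2-T)^{3/2}$. Then $\mathbb P(W\ne0)\le Cn^{-1/3}e^{-cd}$, and for $1\le\omega\le cd$,*
$$\mathbb P(W=\omega)=\rho_n^{\,\omega}\left(\frac{T^2}{16\pi^3n\sqrt{\pi^2-T}}\right)^{\omega(\omega-1)/2}e^{O(\omega^3/d)}\prod_{j=1}^{\omega-1}j!\,.$$

(b) *Let $T=\pi^2(1-2^{-2/3}\sigma n^{-2/3})$. The functions $\mathsf Q_j$ are positive, and for fixed $\omega\ge0$, uniformly for bounded $\sigma$,*
$$\mathbb P(W=\omega)\sim\big(2^{4/3}n^{1/3}\big)^{-\omega^2}u(\sigma)^\omega\prod_{j=1}^{\omega-1}\mathsf Q_j(\sigma)^{\omega-j}.$$

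Along a subsequence, any sequence $T_n>0$ has $n^{2/3}(T_n-\pi^2)$ converging in $[-\infty,\infty]$. The two theorems therefore give the leading asymptotics of $\mathbb P(W=\omega)$, for each $\omega$, however $T$ depends on $n$.

**Corollary 1.3.** *For all $n\ge1$ and $T>0$,*
$$d_{\mathrm{TV}}(W,\gamma_T)\le Cn^{-1/3}\big(1+n^{2/3}|T-\pi^2|\big)^{-5/2}.$$
*The distance has exact order $n^{-1/3}$ at $T=\pi^2$, and exact order $n^{-2}$ for each fixed $T>\pi^2$.*

### 1.2. Comparison with earlier results

Theorem 1.2 of [LW] states that:

- $\mathbb P(W=0)=1-O(e^{-cn})$ for fixed $T<\pi^2$;
- the probabilities of $0,\pm1$ have Painlevé II expansions with error $O(n^{-1})$ for fixed $\sigma$;
- $\mathbb P(W=\omega)=\gamma_T(\omega)+O(n^{-1})$ for fixed $T>\pi^2$.

Theorem 1.1 replaces the last statement by a relative estimate with the sharp rate, valid for all values of the three parameters.

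Buckingham and Liechty [BL1, BL2] added a drift, which tilts the law of $W$ exponentially. Their winding probabilities determine the ratios $\mathbb P(W=\omega+1)/\mathbb P(W=\omega)$ for fixed $\omega$, when either $T<\pi^2$ or $\sigma$ is fixed. For such fixed parameters Theorem 1.2 is thus essentially known. What is new in it is the uniformity in $T$ and $\omega$ in part (a). Part (b) is included because it completes the range and comes out of our proof.

The Laguerre polynomial is the one-instanton amplitude of Gross and Matytsin [GM]. The recursion (1.3) is a form of the alternative discrete Painlevé I equation; see [CLV]. That zeros of tau functions satisfy Bethe-type equations is well known; see [KLWZ]. Our main observation is that here these equations obey a maximum principle. It replaces the Riemann–Hilbert analysis of [LW, BL1, BL2].

We do not find the asymptotics of $\mathbb P(W=\omega)$ for $\omega$ comparable to $n$, and we do not treat the Pearcey and tacnode limits.

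### 1.3. Organization of the paper

Section 2 derives exact equations for the zeros of the generating function of $W$. Section 3 states their asymptotics, and Section 4 deduces the main results. Section 5 contains a priori estimates, and Section 6 proves the propositions of Section 3.

## 2. The generating function and its zeros

We fix $a=T/n$ and let the number of particles vary. *Level $m$* is the model with $m$ particles and return time $T_m=am$, and $t_m=T_m-\pi^2$. Put $L=2\pi/a$. Indices $k,l$ run over $\mathbb Z+\frac12$, and $j,\nu$ run over $\mathbb Z$.

### 2.1. Reality of the zeros

Let $H_0=1$ and
$$H_n(\tau)=\sum_{\substack{x_1<\dots<x_n\\ x_i\in\mathbb Z+\tau}}\Delta(x)^2e^{-a|x|^2/2},$$
where $\Delta$ is the Vandermonde determinant. Up to a constant this is the Hankel determinant of [LW]. It is entire, even and $1$-periodic. We use two identities from [LW, Section 4 and Proposition 4.1]:
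$$\mathbb E\,e^{2\pi i\tau W}=\frac{H_n(\frac{n-1}2+\tau)}{H_n(\frac{n-1}2)},\qquad (\log H_n)''=a^2\frac{H_{n+1}H_{n-1}}{H_n^2}-an .$$
Put $G_n(y)=H_n(\frac{n-1}2+iy)$ and $\tilde G_n(y)=H_n(\frac n2+iy)$. These are the same positive multiple of $\mathbb E\,e^{2\pi yW}$ and of $\mathbb E(-1)^We^{2\pi yW}$, respectively. In particular $G_n>0$ on $\mathbb R$. The second identity becomes
$$TG_n^2-G_nG_n''+G_n'^2=a^2\tilde G_{n+1}\tilde G_{n-1},\tag{2.1}$$
$$T\tilde G_n^2-\tilde G_n\tilde G_n''+\tilde G_n'^2=a^2G_{n+1}G_{n-1}.\tag{2.2}$$

**Proposition 2.1.** *The zeros of $\tilde G_n$ in $|\operatorname{Im}y|\le\frac12$ are real and simple. They form an increasing sequence $y_{n,k}$ with $y_{n,-k}=-y_{n,k}$ and $y_{n,k+n}=y_{n,k}+L$. With $q_k=e^{-2\pi y_{n,k}}$,*
$$\mathbb E\,z^W=\prod_{k>0}\frac{(1+q_kz)(1+q_k/z)}{(1+q_k)^2}.\tag{2.3}$$

*Proof.* We have $\tilde G_n(y)=e^{any^2/2}f(ay)$, where
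$$f(\xi)=\sum\Delta(x)^2e^{-a|x|^2/2}\cos\Big(\xi\sum x_i\Big)$$
and the sum is over $x_1<\dots<x_n$ in $\mathbb Z+\frac n2$. Thus $f(0)>0$ and $f(\xi+2\pi)=(-1)^nf(\xi)$. The function $\tilde G_n'/\tilde G_n$ has period $i$ and increases by $2\pi n$ under $y\mapsto y+L$. So $\tilde G_n$ has $n$ zeros modulo $L\mathbb Z+i\mathbb Z$.

By (2.2) every real zero is simple. Hence the number of zeros of $f$ in $(0,2\pi)$ does not depend on $a$. This number is $n$, because $f(\xi)/f(0)\to\cos(n\xi/2)$ as $a\to\infty$.

The quotient of $\tilde G_n$ by $\prod_{k>0}(1-q_ke^{2\pi y})(1-q_ke^{-2\pi y})$ is entire, zero-free, even, $i$-periodic and of order at most two. It is therefore constant. ∎

### 2.2. Equations for the zeros

By (2.3) and (2.1),
$$F_n(y):=(\log G_n)''(y)=\sum_k\psi(y-y_{n,k}),\qquad F_n(y_{n\pm1,k})=T.\tag{2.4}$$
Taking the logarithmic derivative of (2.2) at a zero gives $\tilde G_n''/\tilde G_n'=(\log G_{n+1}G_{n-1})'$ there. That is, for $y=y_{n,k}$,
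$$\sum_l\tanh\pi(y-y_{n+1,l})+\sum_l\tanh\pi(y-y_{n-1,l})-2\sum_{l\ne k}\coth\pi(y-y_{n,l})=0.\tag{2.5}$$
The sums are symmetric in $l$, and level $0$ has no zeros. For $n\ge2$ the combined summand is absolutely summable.

Define
$$s_{n,j}=y_{n,j+1/2}-y_{n,j-1/2},\qquad Q_{n,j}=e^{-2\pi s_{n,j}},\qquad \kappa_{n,k}=y_{n,k}-y_{n+1,k}.$$
We often drop the index $n$. The gaps $s_j$ are even and $n$-periodic in $j$.

**Proposition 2.2.** *We have $\kappa_{n,k}>0$ for $k>0$, and $\kappa_{n,j+1/2}<s_{n,j}$ for $0\le j\le n$.*

*Proof.* First let $n\to\infty$ with $a$ fixed. The functions $F_n/n-a$ are uniformly bounded in $|\operatorname{Im}y|\le\frac14$ and have more than $n$ zeros in $[0,L]$. By the theorems of Montel and Hurwitz they tend to $0$. The Fourier transform $\hat\psi(\xi)=\pi\xi/\sinh(\xi/2)$ has no real zeros, so the $y_{n,k}$ become equidistributed modulo $L$. Thus $y_{n,k}-kL/n\to0$ uniformly in $k$. Also $\kappa_{n,k}\to\infty$ as $k\to\infty$ for fixed $n$.

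Suppose that some $\kappa_{n,k}$ with $k>0$ is nonpositive. By the above, the infimum $-\delta\le0$ over all $n\ge1$, $k>0$ is attained, say at $(n,k)$.

Group $l$ with $-l$ in (2.5). A pair of zeros $\pm x$ contributes
$$\tanh\pi(y-x)+\tanh\pi(y+x)\qquad\text{or}\qquad-2\coth\pi(y-x)-2\coth\pi(y+x),$$
and the zero $-y$ contributes $-2\coth2\pi y$. None of these decreases when $\delta$ is added to both $x$ and $y$. The first two are strictly decreasing in $x>0$ as long as $x$ does not cross $y$.

Now add $\delta$ to all positive zeros in (2.5), and then lower each $y_{m,l}+\delta$ to $y_{m+1,l}$. (For $m=0$ take $y_{0,l}=\infty$.) The second step fixes $y_{n,k}+\delta$ and strictly lowers the zeros with $l$ large. So the left side becomes positive. But it is now the left side of (2.5) at $(n+1,k)$, a contradiction.

For $j\ge1$ the second claim follows from the first by the symmetry $y_{n,n-k}=L-y_{n,k}$. For $j=0$ it is clear. ∎

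For $n\ge2$ and $0<k<n$, interlacing shows that $\tilde G_{n+1}\tilde G_{n-1}<0$ at $y_{n,k}$. Hence (2.1) and Rolle's theorem give
$$0<F_n(y_{n,k})-T=-\tfrac12F_n''(\zeta)\,\kappa_{n,k}\kappa_{n-1,k}\quad\text{for some }\zeta\in(y_{n+1,k},y_{n-1,k}).\tag{2.6}$$

Finally, write $x_l=y_{n+1,l}$ and $y_k=y_{n,k}$. By (2.4), the matrix $\psi(x_l-y_k)$ has row sums $an$ and column sums $a(n+1)$. Subtract the rows with $|l|<j$ from the columns with $|k|<j$, and use oddness. For $j\ge1$ this gives the *flux identity*
$$aj=\sum_{k<j<l}\big[\psi(x_l-y_k)-\psi(y_l-x_k)\big],\tag{2.7}$$
in which the terms with $k<-j$ sum to zero.

## 3. Asymptotic results for the zeros

The definition of $\mathcal T$ and Poisson summation give
$$t=8\pi^2\sum_{j\ge1}\frac{q^{2j}}{(1+q^{2j})^2},\qquad \mathcal T(h)=\frac1h\sum_j\hat\psi\Big(\frac{2\pi j}h\Big),\qquad D=\frac1h\sum_j\Big(\frac{2\pi j}h\Big)^2\hat\psi\Big(\frac{2\pi j}h\Big).\tag{3.1}$$
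So $q^2/t$ is analytic at $t=0$ with value $1/(8\pi^2)$. Also $Th-2\pi$ and its derivatives are $O(e^{-cT})$ for large $T$. It follows that, for all $T>\pi^2$,
$$q^2\le Ct,\qquad |h'(T)|\le\frac Ct,\qquad |(Th)''|\le\frac{Ce^{-cT}}{t^2},\qquad \frac{d}{dh}\log(\mathcal T(h)-\pi^2)\le-c.\tag{3.2}$$

Put $T_0=2.1\pi^2$. The following results are proved in Sections 5 and 6.

**Lemma 3.1.** *For all $n,T,j$ we have $1-e^{-\pi s_j}\le2\pi^2/T\le e^{\pi s_j}-1$. In particular $s_j\ge c/\max(T,1)$, and $s_j\le C/T$ if $T\ge T_0$.*

**Proposition 3.2.** *For $T>\pi^2$ and all $n,j$,*
$$|s_j-h|\le Ce^{-cT}\frac{1+j^2}{n^2t^3}.\tag{3.3}$$
*For fixed $T>\pi^2$ and $0<k\le n/3$,*
$$y_k=kh-\frac{2A(T)}{\pi}\frac{k^3}{n^2}+O_T\Big(\frac{k^2}{n^2}+\frac{k^4}{n^3}\Big).\tag{3.4}$$

**Proposition 3.3.** *In the scaling of Theorem 1.2(b), $2^{8/3}n^{2/3}Q_j\to\mathsf Q_j(\sigma)>0$ for each $j\ge0$, uniformly for bounded $\sigma$.*

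**Proposition 3.4.** *For $T\le\pi^2$ we have $Q_0\le Cn^{-2/3}e^{-cd}$. If $1\le j\le cd$, then*
$$Q_0^{1/2}=\rho_n\big(1+O(1/d)\big),\qquad Q_j=\frac{jT^2}{16\pi^3n\sqrt{\pi^2-T}}\big(1+O(j/d)\big).$$

## 4. Distribution of winding numbers

Let $\omega\ge0$. In (2.3), write $1+q_kz=q_kz(1+q_k^{-1}/z)$ for $0<k<\omega$. This gives
$$\mathbb P(W=\omega)=\frac{\Xi_\omega}N\exp\Big(-2\pi\sum_{0<k<\omega}y_k\Big)=\frac{\Xi_\omega}NQ_0^{\omega/2}\prod_{j=1}^{\omega-1}Q_j^{\omega-j},\tag{4.1}$$
where $N=\prod_{k>0}(1+q_k)^2$ and
$$\Xi_\omega=\sum_{U,V}\exp\Big(-2\pi\sum_{k\in U}y_k+2\pi\sum_{l\in V}y_l\Big).$$
The sum is over finite sets of half-integers $U\subset(\omega,\infty)$ and $V\subset(-\infty,\omega)$ with $|U|=|V|$.

*Subcritical and critical cases.* We have $\Xi_\omega\le\prod_{l<\omega<k}(1+e^{-2\pi(y_k-y_l)})$. So for $T\le T_0$, Lemma 3.1 gives
$$1\le\Xi_\omega\le e^{CQ_\omega},\qquad 1\le N\le e^{C\sqrt{Q_0}},\qquad \mathbb P(W\ne0)\le C\sqrt{Q_0}.\tag{4.2}$$
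Inserting Propositions 3.3 and 3.4 into (4.1) proves Theorem 1.2.

*Supercritical case.* By the Jacobi triple product, $\gamma_T$ is the law (2.3) with $y_k$ replaced by $kh$. For this sequence $\Xi_\omega$ does not depend on $\omega$. Put $v_k=y_k-kh$ and $\Omega=e^{-cT}/(n^2t^3)$, with $c$ from (3.3). Then $|v_k|\le C\Omega|k|^3$.

Interpolate linearly between the two sequences. All gaps stay at least $c/T$. Regard $\Xi_\omega$ as the partition function of a random pair $(U,V)$. Removing $k$ together with an element of the other set shows that
$$\mathbb P(k\in U\cup V)\le CTe^{-c|k-\omega|/T}.$$
Since $|U|=|V|$, the derivative of $\log\Xi_\omega$ along the interpolation is at most
$$CT\sum_ke^{-c|k-\omega|/T}|v_k-v_{\omega+1/2}|\le T^C\Omega(1+\omega^2)$$
in absolute value. Similarly, $\log N$ changes by at most $T^C\Omega$. Therefore
$$\log\frac{\mathbb P(W=\omega)}{\gamma_T(\omega)}=-2\pi\sum_{0<k<\omega}v_k+O\big(T^C\Omega(1+\omega^2)\big).$$
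This gives (1.1) after decreasing $c$. Together with (3.4) it gives (1.2) for $\omega\le n/3$. For $\omega>n/3$, (1.2) follows from (1.1). Theorem 1.1 is proved.

*Proof of Corollary 1.3.* For $t\le0$ use Theorem 1.2(a). For $0<t\le n^{-2/3}$, both laws give mass $O(n^{-1/3})$ to $\mathbb Z\setminus\{0\}$.

For $t\ge n^{-2/3}$, note that (2.3) expresses $W$ as a signed sum of independent Bernoulli variables, and the same holds for $\gamma_T$. Couple them term by term. By (3.3), $s_0\ge h-C$, so $\max(q_k,q^{2k})\le Cq\,e^{-ck/T}$. Hence
$$d_{\mathrm{TV}}(W,\gamma_T)\le2\sum_{k>0}|q_k-q^{2k}|\le T^Cq\,\Omega\le Cn^{-2}t^{-5/2}.$$
The lower bounds follow from Theorem 1.2(b), and from (1.2) with a large fixed $\omega$. ∎

## 5. A priori estimates

We use the elementary bounds
$$|\psi'|\le2\pi\psi,\qquad \psi(y)\le4\pi^2e^{-2\pi y},\qquad \psi(y)=4\pi^2e^{-2\pi y}+O(e^{-4\pi y}).$$
The function $|\psi'|$ decreases on $[y_*,\infty)$, where $\pi y_*=\operatorname{artanh}3^{-1/2}=0.658\ldots$.

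### 5.1. The equation for the gaps

Fix $n\ge2$ and $j$. Let $I_{m,\nu}$ be the oriented interval from $y_{m,j+\nu-1/2}-y_{n,j-1/2}$ to $y_{m,j+\nu+1/2}-y_{n,j+1/2}$. Its signed length is $s_{m,j+\nu}-s_{n,j}$. With $\chi(y)=2\pi^2/\sinh^2\pi y$, put
$$J_\pm=\sum_\nu\int_{I_{n\pm1,\nu}}\psi,\qquad J_0=\sum_{\nu\ne0}\int_{I_{n,\nu}}\chi,\qquad E=\sum_{\nu\ne0}\Big|\int_{I_{n,\nu}}\chi\Big|.$$
Subtracting the equations (2.5) at $k=j\pm\frac12$ gives the first identity below. The second follows by shifting the index in the resulting sum of hyperbolic tangents:
$$J_++J_-+J_0=0,\qquad J_\pm=2\pi-\int_{y_{n,j-1/2}}^{y_{n,j+1/2}}F_{n\pm1}.\tag{5.1}$$

*Proof of Lemma 3.1.* For $n=1$ all gaps equal $2\pi/T$. Let $n\ge2$. At a largest gap $J_0\le0$, and at a smallest gap $J_0\ge0$. Thus
$$\int_{\text{largest gap}}(F_{n+1}+F_{n-1})\le4\pi\le\int_{\text{smallest gap}}(F_{n+1}+F_{n-1}).\tag{5.2}$$
The integrand equals $2T$ at both ends of each gap, and its logarithmic derivative is at most $2\pi$ in absolute value. So its integral over a gap of length $s$ lies between $2T(1-e^{-\pi s})/\pi$ and $2T(e^{\pi s}-1)/\pi$. ∎

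Since $\log(1+2/2.1)=0.669\ldots$, all gaps exceed $y_*$ when $T\le T_0$.

**Lemma 5.1.** *Let $T\ge1$.*

(a) *On $\mathbb R$, $|F_n-T|+|F_n'|+|F_n''|\le Ce^{-cT}$.*

(b) *If $T\ge2T_0$, then $|s_j-h|\le Ce^{-cT}$.*

(c) *If $n\ge2$, then $|F_n(y_{j+1/2})-\mathcal T(s_j)|\le CTE$.*

*Proof.* (a) By Lemma 3.1, $|F_n-T|\le CT$ in $|\operatorname{Im}y|\le\frac14$. This suffices for $T\le T_0$. For $T\ge T_0$, (2.4) and Lemma 3.1 give at least $cT-1$ zeros of $F_n-T$ within distance $\frac18$ of any real point. Dividing out Blaschke factors in the disc of radius $\frac14$ gives $|F_n-T|\le Ce^{-cT}$ in the concentric disc of radius $\frac1{16}$. Now apply Cauchy's estimates.

(b) Insert (a) into (5.2), and use $h=2\pi/T+O(e^{-cT})$. The case $n=1$ is immediate.

(c) Start from the progression through $y_{j\pm1/2}$ with all gaps equal to $s_j$. Restore the true gaps one at a time, moving outwards from $j$. Restoring $s_{j+\nu}$ changes the sum defining $F_n(y_{j+1/2})$ by at most
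$$C\Big|\int_{I_{n,\nu}}e^{-2\pi|z|}\,dz\Big|\sum_{r\ge0}e^{-2\pi rs_j}\le CT\Big|\int_{I_{n,\nu}}\chi\Big|.$$
Summing over $\nu$ proves (c). ∎

### 5.2. Consequences of the flux identity

For $j\ge0$ put
$$\eta_j=Q_je^{2\pi\kappa_{j+1/2}}\ge Q_j,\qquad \bar\eta_j=\max(\eta_{|j-1|},\eta_j,\eta_{j+1},\eta_{j+2}).$$
Keeping two terms of $F_n(x_{j+1/2})=T$ gives, for $0\le j\le n$,
$$\pi^2Q_j\le\psi(s_j-\kappa_{j+1/2})\le T-\psi(\kappa_{j+1/2})\le t+\pi^4\kappa_{j+1/2}^2.\tag{5.3}$$
For $T\le T_0$ the gaps at levels $n$ and $n+1$ are at least $c$. Separating the terms nearest to $j$ in (2.4) and (2.7), and bounding the rest by geometric series, we get
$$T=\psi(\kappa_{j+1/2})+4\pi^2\big(\eta_j+Q_{j+1}e^{-2\pi\kappa_{j+1/2}}\big)+O(\bar\eta_j^2),\qquad j\ge0,\tag{5.4}$$
$$aj=4\pi^2\eta_j\big(1-e^{-2\pi(\kappa_{j-1/2}+\kappa_{j+1/2})}+O(\bar\eta_j)\big),\qquad j\ge1.\tag{5.5}$$

**Lemma 5.2.** (a) *If $T\le T_0$ and $1\le j\le n$, then*
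$$Q_j\kappa_{j+1/2}+\eta_j\min(\kappa_{j+1/2},1)\le Caj,\qquad Q_1\min(\kappa_{1/2},1)\le Ca.$$

(b) *If $T\ge T_0$ and $0<k<n$, then $\kappa_k\le T^Ck/n$.*

(c) *If $T\ge1$ and $0\le j\le2n/3$, then $\kappa_{j+1/2}\le C$.*

*Proof.* Put $\Psi(X,Y)=\psi(X-Y)+\psi(X+Y)$. Pairing $k$ with $-k$ in (2.7) gives
$$aj=\sum_{0<k<j<l}\Big[\Psi(x_l,y_k)-\Psi(y_l,y_k)+\int_{x_k}^{y_k}\big(|\psi'(y_l-Y)|-|\psi'(y_l+Y)|\big)\,dY\Big].\tag{5.6}$$
For $j\le n$ we have $y_k<x_l<y_l$, so $\Psi(x_l,y_k)\ge\Psi(y_l,y_k)$.

(a) All gaps exceed $y_*$, so every integrand is nonnegative. Keep only the term $k=j-\frac12$, $l=j+\frac12$. It gives $\psi(s_j-\kappa_{j+1/2})-\psi(s_j)\le aj$. Since $s_j\ge c$, the ratio of these two values of $\psi$ is at least $e^{c\kappa_{j+1/2}}$, and the first bound follows. For $j=1$, the integral in the same term is at least $cQ_1\min(\kappa_{1/2},1)$, because $x_{1/2}\ge c$.

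(b) All gaps are of order $1/T$. Take $j=k+\frac12+\lceil C_1T\log T\rceil$ with $C_1$ a large constant. If $j>n$, then $k/n\ge T^{-C}$, and $\kappa_k\le C$ suffices.

Let $j\le n$. Every integrand in (5.6) is nonnegative. Indeed, either $y_l-Y\ge y_*$, or else
$$|\psi'(y_l-Y)|\ge c/T\ge Ce^{-2\pi y_l}\ge|\psi'(y_l+Y)|.$$
In the term with indices $(k,j+\frac12)$ we have $1\le y_l-Y\le C\log T$ and $Y\ge c/T$. Its integrand is thus at least $T^{-C}$, and so $\kappa_k\le T^Caj$.

(c) For $T\ge T_0$ use $\kappa_{j+1/2}<s_j$. Let $T\le T_0$. Split $T=F_n(x_{j+1/2})$ as $\Sigma_-+\Sigma_+$ according to $k<j$ or $k>j$. Then $\Sigma_+\le Ce^{-2\pi\kappa_{j+1/2}}$. If $j=0$, then $\Sigma_-\le T/2$. If $j\ge1$, then (2.7) and interlacing give $\Sigma_-=aj+O(Q_j)$. Since $Q_j\le e^{-2\pi\kappa_{j+1/2}}$, in both cases $T/3\le Ce^{-2\pi\kappa_{j+1/2}}$. ∎

### 5.3. The critical window

**Lemma 5.3.** *Fix $K$. If $|t|\le Kn^{-2/3}$ and $n$ is large, then $Q_j\asymp((1+j)/n)^{2/3}$ for $0\le j\le n/2$. The constants, and the threshold for $n$, depend on $K$.*

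*Proof.* Put $\varepsilon_j=((1+j)/n)^{1/3}$. Suppose that $Q_{n,0}\ge B\varepsilon_0^2$ with $B$ large. For $n\le m\le n+1/\varepsilon_0$ we have $Q_{m,0}\ge Q_{n,0}$ and $t_m\le C\varepsilon_0^2$. So (5.3) gives $\kappa_{m,1/2}\ge cQ_{m,0}^{1/2}$. Then $Q_{m,0}^{-1/2}=e^{2\pi y_{m,1/2}}$ decreases by at least $c$ at each step. It starts at or below $1/(\sqrt B\varepsilon_0)$, so for large $B$ it would become negative. Hence $Q_0\le C\varepsilon_0^2$.

For $1\le j\le n$, (5.3) and Lemma 5.2(a) give $Q_j\le C|t|+C(aj/Q_j)^2$, so $Q_j\le C\varepsilon_j^2$. Now let $j\le n/2$. By Lemma 5.2(c), $\bar\eta_j\le C\varepsilon_j^2$. Then (5.4) gives $\kappa_{j+1/2}\le C\varepsilon_j$, and (5.5) gives $Q_j\ge c\varepsilon_j^2$ for $j\ge1$.

It remains to bound $Q_0$ from below. Let $a\to0$ along any sequence, and put $\varepsilon=(a/\pi^2)^{1/3}$. Rescale by
$$\sigma=-2^{2/3}\frac{t_m}{\pi^2\varepsilon^2},\qquad Q_{m,j}=2^{-8/3}\varepsilon^2\,\mathsf Q_j,\qquad 2\pi\kappa_{m,k}=2^{2/3}\varepsilon\,\mathsf p_k.$$
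One step in $m$ changes $\sigma$ by $-2^{2/3}\varepsilon$. We have shown that the rescaled quantities are bounded for bounded $\sigma$. Equations (5.4) and (5.5) become
$$\mathsf p_{j+1/2}^2=\sigma+\mathsf Q_j+\mathsf Q_{j+1}+O(\varepsilon),\qquad \mathsf Q_j(\mathsf p_{j-1/2}+\mathsf p_{j+1/2})=j+O(\varepsilon),\tag{5.7}$$
the second for $j\ge1$.

Next, $Q_{m+1,0}=Q_{m,0}e^{4\pi\kappa_{m,1/2}}$. In (2.5) at $(m,\frac12)$, the terms other than $l=\pm\frac12,\frac32$ total $O(\varepsilon^4)$, and so
$$\pi(\kappa_{m,1/2}-\kappa_{m-1,1/2})=8(Q_{m,0}-Q_{m,1})+O(\varepsilon^3).$$
By the Arzelà–Ascoli theorem, along a subsequence $(\mathsf Q_0,\mathsf p_{1/2})$ converges locally uniformly on $\mathbb R$. The limit $(\mathsf Q,\mathsf p)$ is nonnegative and solves
$$\mathsf Q'=-2\mathsf p\,\mathsf Q,\qquad \mathsf p'=\mathsf p^2-\sigma-2\mathsf Q.\tag{5.8}$$
If $\mathsf Q$ vanished at one point, it would vanish identically. Then $\exp(-\int\mathsf p)$ would be a positive solution of Airy's equation on all of $\mathbb R$, which is impossible. So every subsequential limit $\mathsf Q$ is positive, and the lower bound follows. ∎

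## 6. Proofs of Propositions 3.2–3.4

### 6.1. The supercritical case

We compare the gaps with a barrier. Where they touch it, (5.1) forces the neighboring gaps to be nearly equal, and (2.6) then fixes their common value.

Consider only levels with $t_m>0$. Put $h_m=h(T_m)$ and $w_{m,j}=s_{m,j}-h_m$. Choose $c_0$ so that (3.2) and Lemma 5.1 hold with $c=c_0$, and set
$$\Omega_m=\frac{e^{-c_0T_m/2}}{m^2t_m^3}.$$
Let $K$ be large. The constants $C,c$ below do not depend on $K$. Call level $m$ *regular* if $m^2t_m^3\ge Ke^{c_0T_m/2}$. For given $a$ there are finitely many regular levels.

At a level that is not regular, $\Omega_m\ge e^{-c_0T_m}/K$, and there are two cases.

- If $T_m\ge2T_0$, then $|w_{m,j}|\le\min(C,CK\Omega_m)$ by Lemma 5.1(b).
- If $T_m\le2T_0$, then $\Omega_m\ge c/K$ and $w_{m,j}\le C_K$. The last bound follows from Lemma 5.3 for large $m$, and from $s_{m,j}\le L$ for bounded $m$.

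At a regular level $n$, put $\theta=T^2/(nt)$. Then $n$ is large, $\theta$ is small, $t_{n\pm1}\asymp t$, and
$$Te^{-c_0T}\theta^2\le Ct\,\Omega_n,\qquad T^2\theta^2\le Ct/K.\tag{6.1}$$
Treat $m\in[n-1,n+1]$ as a real variable. The first two derivatives of $\log\Omega_m$ are $O(\theta)$ and $O(\theta^2)$. By (3.2), $h_m'=O(\theta)$ and $(T_mh_m)''=O(e^{-c_0T}\theta^2)$.

Let $b_m-h_m$ have first and second derivatives $O(\mu\theta)$ and $O(\mu\theta^2)$, where $\mu\le C$. Put $\delta_\pm=b_{n\pm1}-b_n=O(\theta)$. By (2.4), $F_{n\pm1}(y_{n,j-1/2})=T_{n\pm1}$. So Lemma 5.1(a) and (6.1) give
$$\begin{aligned}\sum_\pm\int_0^{\delta_\pm}F_{n\pm1}(y_{n,j-1/2}-z)\,dz&=T_{n+1}b_{n+1}-2T_nb_n+T_{n-1}b_{n-1}+O(e^{-c_0T}\theta^2)\\&=O\Big(\frac tT\Big(\Omega_n+\frac\mu K\Big)\Big).\end{aligned}\tag{6.2}$$
The left side is what $J_++J_-$ would be if every $I_{n\pm1,\nu}$ kept its initial point and had signed length $\delta_\pm$.

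*Upper bound.* Let $M\ge0$ be the least number such that
$$s_{m,j}\le b_m:=h_m+\log(1+M\Omega_m)\quad\text{for all }m,j.$$
It is finite. If $M$ exceeds a constant depending only on $K$, then equality holds at some $(n,j)$ with $n$ regular and $0\le j\le n/2$. Put $\mu=\min(1,M\Omega_n)$.

The gap $s_{n,j}$ is a largest one, so $E=-J_0=J_++J_-$. The signed length of $I_{n\pm1,\nu}$ is at most $\delta_\pm$. Hence (6.2) gives
$$TE\le Ct(\Omega_n+\mu/K).\tag{6.3}$$
By (3.2), (2.6) and Lemma 5.1(c),
$$ct\mu\le T-\mathcal T(s_{n,j})\le F_n(y_{n,j+1/2})-\mathcal T(s_{n,j})\le CTE.$$
For large $K$ it follows that $\mu\le C\Omega_n<1$, and so $M\le C$.

Fixing $K$, we conclude that $w_{m,j}\le C\min(1,\Omega_m)$ at all levels. In particular $Q_{m,j}\ge ct_m$ when $T_m\le T_0$. Lemma 5.2 now gives
$$\kappa_{m,k}\le\frac{T_m^C\,k}{mt_m},\qquad 0<k<m.\tag{6.4}$$

*Lower bound.* We keep the constants in (6.4) and choose $K$ anew. Put $R_m=KT_m^6$ and $\Omega_{m,j}=\Omega_m(1+j^2/R_m^2)$. We first claim that
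$$-w_{m,j}\le C+CK^2\Omega_{m,j}.\tag{6.5}$$
For $T_m\ge T_0$ this holds because $h_m\le C$. For $T_m\le T_0$, (5.3) and (6.4) give $Q_{m,j}\le Ct_m\big(1+(1+j^2)/(m^2t_m^3)\big)$, and $e^{-2\pi h_m}\asymp t_m$. This proves (6.5).

Let $M\ge0$ be the least number such that
$$s_{m,j}\ge b_{m,j}:=h_m-M\Omega_{m,j}\quad\text{for all }m,j.$$
Suppose $M$ exceeds a large constant depending only on $K$. By (6.5) and the bounds at nonregular levels, equality holds at some $(n,j)$ with $n$ regular and $0\le j\le n/2$. Moreover $\mu:=M\Omega_{n,j}\le C$, again by (6.5). The function $b_{m,j}$ of $m$ satisfies the hypotheses of (6.2), and
$$|b_{m,j+\nu}-b_{m,j}|\le C\mu\nu^2/R_n\qquad(m=n,\,n\pm1).\tag{6.6}$$

The gaps $s_{n,j}$ and $s_{n,j\pm1}$ are at least $h-C$. By Lemma 5.2(c), $\kappa_{n,k}$ and $\kappa_{n-1,k}$ are bounded for $|k-j|\le\frac32$. With Lemma 3.1, it follows that for $\nu\ne0$,
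$$\psi\le Ct\,e^{-c|\nu|/T}\ \text{ within distance }|\delta_\pm|\text{ of }I_{n\pm1,\nu},\qquad \chi\le CT^2t\,e^{-c|\nu|/T}\ \text{ on }I_{n,\nu}.$$
By (6.6), the signed length of $I_{n\pm1,\nu}$ is at least $\delta_\pm-C\mu\nu^2/R_n$, and that of $I_{n,\nu}$ is at least $-C\mu\nu^2/R_n$. The total effect of these deficits on the integrals is at most
$$CT^2t\,\frac{\mu}{R_n}\sum_\nu\nu^2e^{-c|\nu|/T}\le\frac{Ct\mu}{KT}.$$
Thus $E\le J_0+Ct\mu/(KT)$, and $J_++J_-$ is at least the left side of (6.2) minus $Ct\mu/(KT)$. By (5.1), the bound (6.3) holds again.

Next, (2.6), Lemma 5.1(a) and (6.4) give $F_n(y_{n,j+1/2})-T\le CK^2t\,\Omega_{n,j}$. Therefore
$$ct\mu\le\mathcal T(s_{n,j})-T\le CK^2t\,\Omega_{n,j}+CTE\le Ct\big(K^2\Omega_{n,j}+\mu/K\big).$$
For large $K$ this yields $M\le CK^2$. The proof of (3.3) is complete.

*The cubic term.* Fix $T$, let constants depend on $T$, and take $n$ large. By (3.3),
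$$\kappa_{j+1/2}-\kappa_{j-1/2}=s_{n,j}-s_{n+1,j}=O(1/n+j^2/n^2).$$
The terms of (2.7) decay exponentially in $l-k$. For $1\le j\le n/3$, Taylor expansion with (3.3) and (6.4) gives
$$aj=\sum_{k<j<l}|\psi'((l-k)h)|(\kappa_k+\kappa_l)+O\Big(\frac{j^2}{n^2}\Big)=|\mathcal T'(h)|\,\kappa_{j+1/2}+O\Big(\frac1n+\frac{j^2}{n^2}\Big).$$
The outer equality also holds for $j=0$, by (6.4), and it holds equally for $\kappa_{n-1,j+1/2}$.

For $0<k\le n/3$ we have $F_n''(\zeta)=-D+O(k/n)$ in (2.6). Hence
$$F_n(y_k)-T=\frac{DT^2k^2}{2n^2\,\mathcal T'(h)^2}+O\Big(\frac k{n^2}+\frac{k^3}{n^3}\Big).$$
On the other hand, expanding (2.4) in $v_l=y_l-lh$ gives
$$F_n(y_k)-T=\sum_{\nu\ge1}\psi'(\nu h)(v_{k+\nu}-v_{k-\nu})+O(k^4/n^4).$$
Sum both expressions over $0<k<j$. Since $v$ is odd,
$$\sum_{0<k<j}(v_{k+\nu}-v_{k-\nu})=\sum_{|l-j|<\nu}v_l=2\nu v_{j+1/2}+O\big(\nu^2(j+\nu)^2/n^2\big).$$
We obtain
$$\mathcal T'(h)\,v_{j+1/2}=\frac{DT^2j^3}{6n^2\,\mathcal T'(h)^2}+O\Big(\frac{1+j^2}{n^2}+\frac{j^4}{n^3}\Big),$$
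which is (3.4). ∎

### 6.2. The critical case

Take any subsequential limit in the proof of Lemma 5.3. By (5.8), $\sqrt{\mathsf Q}$ is a positive nonincreasing solution of $u''=\sigma u+2u^3$. It must therefore tend to $0$ at $+\infty$. By (3.3) and $q^2\sim t/(8\pi^2)$,
$$\mathsf Q=\tfrac12|\sigma|\,e^{O(|\sigma|^{-3})}\qquad\text{for }\sigma<0.$$
So $\sqrt{\mathsf Q}$ is the Hastings–McLeod function, and the whole sequence converges.

By Lemma 5.3, each rescaled $Q_j$ is bounded below. Induction in (5.7) then shows that the rescaled $Q_j$ and $\kappa_{j+1/2}$ converge to the functions (1.3). Since $\varepsilon\sim n^{-1/3}$, this proves Proposition 3.3. ∎

### 6.3. The subcritical case

Put $\lambda=\sqrt{\pi^2-T}$, so that $d=n\lambda^3$. For $T_m\le\pi^2$ define $\kappa_m^*\ge0$ by $\psi(\kappa_m^*)=T_m$. Then (2.4) gives $\kappa_{m,k}\ge\kappa_m^*$ for $k>0$. Also $\kappa^*_m$ decreases in $m$, and
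$$e^{2\pi\kappa_m^*}\ge\pi^2/T_m,\qquad \min(\kappa_n^*,1)\asymp\lambda,\qquad \sinh2\pi\kappa_n^*=2\pi\lambda/T.$$

At level $n_c=\lfloor\pi^2/a\rfloor\ge n$, Lemma 5.3 gives $Q_{n_c,0}\le Cn^{-2/3}$. Recall that $Q_{m+1,0}=Q_{m,0}e^{4\pi\kappa_{m,1/2}}$. This proves the first claim for bounded $d$, so assume that $d$ is large. At least $cn\lambda^2$ levels between $n+1$ and $n_c$ have $\kappa_m^*\ge c\lambda$. Hence
$$Q_{n,0}\le Q_{n+1,0}\le Cn^{-2/3}e^{-cd}\le C\lambda^2/d.\tag{6.7}$$

*The gaps with $j\ge1$.* Lemma 5.2(a) gives $\eta_j\le CT\lambda^2j/d$. By (6.7),
$$\eta_0=(Q_{n,0}Q_{n+1,0})^{1/2}\le CT\lambda^2/d.$$
On $[\kappa_n^*,\infty)$ we have $-(\log\psi)'\ge2\lambda$. So (5.4) gives
$$\kappa_{j+1/2}=\kappa_n^*+O\big(\lambda(1+j)/d\big),\qquad 0\le j\le cd.$$
Then (5.5) becomes $aj=8\pi^2Q_j\sinh(2\pi\kappa_n^*)\,(1+O(j/d))$. This is the stated formula for $Q_j$.

*The central gap.* Let $r_m=\mathbb P(W=1)/\mathbb P(W=0)$ at level $m$. Then $r_0=0$ and $r_1=e^{-2\pi^2/a}$. By (4.1) and (4.2),
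$$r_m=Q_{m,0}^{1/2}\,e^{O(Q_{m,0}+Q_{m,1})}.\tag{6.8}$$
Consequently $r_m\le CT_mr_{m+1}$ for $m<n$, and $\sum_{m\le n}r_m^2\le Cr_n^2/\lambda$.

The law (2.3) is log-concave, so $\mathbb P(W=\omega)\le r_m^{|\omega|}\,\mathbb P(W=0)$ at level $m$. Compare the coefficients of $1$ and of $e^{2\pi y}$ in (2.1) at level $m<n$. With a common positive factor $\Lambda$,
$$T_m+O(r_m^2)=\Lambda\big(1+O(r_{m+1}^2)\big),$$
$$(4\pi^2-2T_m)r_m+O(r_m^3)=\Lambda(r_{m+1}+r_{m-1})\big(1+O(r_{m+1}^2)\big).$$
Dividing,
$$r_{m+1}+r_{m-1}=\Big(\frac{4\pi^2}{T_m}-2\Big)r_m(1+e_m),\qquad e_m=O(r_{m+1}^2).$$

With $e_m=0$ and the same initial values, this is the three-term recurrence of
$$\rho_m=(-1)^{m-1}e^{-2\pi^2/a}L_{m-1}^{(1)}(4\pi^2/a).$$
Since $4\pi^2/T_m-2=2\cosh2\pi\kappa_m^*$, induction gives $\rho_{m+1}\ge e^{2\pi\kappa_m^*}\rho_m\ge e^{c\lambda}\rho_m$ for $m<n$. The ratios $g_m=r_m/\rho_m$ satisfy $g_1=1$ and
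$$\rho_m\rho_{m+1}(g_{m+1}-g_m)=\sum_{i=1}^m\rho_i(\rho_{i+1}+\rho_{i-1})\,e_ig_i.$$
Hence $|g_{m+1}-g_m|\le C\lambda^{-1}r_{m+1}^2\max_{i\le m}g_i$. Summing over $m<n$ and using (6.7) gives
$$g_n=1+O(r_n^2/\lambda^2)=1+O(1/d).$$
Together with (6.8), this proves Proposition 3.4. ∎
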